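# Rows, then columns: a short self-contained proof of the Frosini–Jabłoński theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frosini and Jabłoński proved that the natural pseudo-distance of a group $G$ is the supremum of the bottleneck distances obtained through $G$-equivariant non-expansive operators. The difficulty lies in the stability of persistence diagrams of arbitrary continuous functions, which they cite and which their theorem contains. We give a short proof of the whole theorem, stability included. Cycles and boundaries form two flags in one vector space. Changing the first flag moves points only along rows, and changing the second moves them only along columns. Sorting each row and then each column gives the matching.

## 1. The theorem

Let $X$ be a non-empty triangulable space, that is, a space homeomorphic to a finite simplicial complex. Fix a degree $k\ge0$ and use singular homology over a field. (Ranks of integral homology groups correspond to the field $\mathbb Q$.) Write $\|\cdot\|$ for the sup-norm on $C(X,\mathbb R)$.

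For continuous $f$ and real $s<t$, let $r_f(s,t)$ be the rank of $H_k(\{f\le s\})\to H_k(\{f\le t\})$. The *persistence diagram* $\operatorname{Dgm}f$ is the countable multiset of points $(b,d)$, with $-\infty<b<d\le\infty$, such that

$$r_f(s,t)=\#\{(b,d)\in\operatorname{Dgm}f:\ b\le s,\ d>t\}<\infty \tag{1}$$

whenever neither $s$ nor $t$ is a coordinate of one of its points. All its finite coordinates lie in $[\min f,\max f]$. This is the standard description of the diagram, and we use nothing else about it. The Appendix derives it from the definition by multiplicities.

A *$c$-matching* of two diagrams is a partial bijection in which matched points are within $c$ of each other and unmatched points are within $c$ of the diagonal. Distances are in the max-norm, with $\infty-\infty=0$. The *bottleneck distance* $d_B$ is the infimum of the $c$ for which a $c$-matching exists.

Let $\Phi\subseteq C(X,\mathbb R)$, and let $G$ be a group of homeomorphisms of $X$ with $\Phi\circ G=\Phi$. Let $\mathcal F$ be the set of maps $F:\Phi\to\Phi$ satisfying

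$$F(\varphi\circ g)=F(\varphi)\circ g,\qquad \|F\varphi-F\psi\|\le\|\varphi-\psi\|$$

for all $\varphi,\psi\in\Phi$ and $g\in G$. For $\emptyset\ne\mathcal E\subseteq\mathcal F$ put

$$d_G(\varphi,\psi)=\inf_{g\in G}\|\varphi-\psi\circ g\|,\qquad D^{\mathcal E}(\varphi,\psi)=\sup_{F\in\mathcal E}d_B(\operatorname{Dgm}F\varphi,\operatorname{Dgm}F\psi).$$

**Theorem 1** (Frosini–Jabłoński [1]). *For every such $\mathcal E$, we have $D^{\mathcal E}(\varphi,\psi)\le d_G(\varphi,\psi)\le\|\varphi-\psi\|$. If $\Phi$ contains the constant functions and $H_k(X)\neq0$, then*

$$D^{\mathcal F}=d_G .$$

Taking $\Phi=C(X,\mathbb R)$, $G$ trivial and $F$ the identity gives the following special case.

**Theorem 2** (stability [2, 3]). *For all continuous $f,f':X\to\mathbb R$,*

$$d_B(\operatorname{Dgm}f,\operatorname{Dgm}f')\le\|f-f'\|.$$

Every complete proof of Theorem 1 must therefore prove Theorem 2. No tameness is assumed: sublevel sets may have infinite-dimensional homology, and diagrams may be infinite.

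## 2. Previous proofs and what is new

In [1], Theorem 1 is deduced in a few lines from Theorem 2, which is quoted from [3]. See [4, 5] for later accounts of this framework. The complexity of the full proof is thus that of the stability proof behind it. The main known routes are the following.

- **Interpolation.** Cohen-Steiner, Edelsbrunner and Harer [2] treat tame functions. They use a box lemma, a matching for very close functions, piecewise linear approximation and interpolation. Cerri et al. [3] extend the result to continuous functions. Chazal et al. [6] treat modules with finite-rank structure maps, again by interpolation.
- **Simplex pairings.** Cohen-Steiner, Edelsbrunner and Morozov [7] and Skraba and Turner [8] follow the persistence pairing along a straight-line homotopy. This is elementary, but it concerns one finite complex. To reach Theorem 2 one must also show that the diagrams of finite approximations converge to $\operatorname{Dgm}f$.
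- **Induced matchings.** Bauer and Lesnick [9] use interval decomposition, a structure theorem for submodules and quotients, and their induced matching theorem. They then approximate by pointwise finite-dimensional modules.
- **Hall's theorem.** Bjerkevik [10] combines interval decompositions, a matrix rank estimate, Hall's theorem and a Cantor–Bernstein argument.
- **Galois connections.** Gülen and McCleary [11] treat constructible modules using Rota's Galois connection theorem.
- **Matrix reduction.** Moy [12] reduces the matrix of an interleaving between finite sums of interval modules. He then passes to locally finite modules, and from these to the general case.

**What is new** is the proof in Sections 3 and 4. It treats arbitrary continuous functions directly from (1), using one lemma on finite-dimensional vector spaces that is proved by sorting. It needs no interval decomposition, persistence pairing, matrix reduction, interpolation or marriage theorem. It takes no limit of diagrams or matchings, and it does not use the triangle inequality for $d_B$. The algebraic proofs above also cover abstract interleaved modules, which Theorem 1 does not require.

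**Credit for ideas.** The relative position of two flags is classical. Recovering a diagram from dimensions of intersections of cycle and boundary spaces is the birth–death function of McCleary and Patel [13], an idea that [11] traces to Henselman-Petrusek. Points of zero persistence are also kept in [8, 14].

Moving births and deaths in two sorted steps is the idea of Bauer and Lesnick [9], whose intermediate object is the image of a morphism. Our simplification is to use an *arbitrary pair of flags* instead, allowing points below the diagonal. The two steps then become the same statement, and each is a bijection of finite multisets.

The short deduction in Section 5 is that of [1].

## 3. Two flags

Let $V$ be a finite-dimensional vector space. A *flag* is a non-decreasing sequence $A=(A_i)_{i\in\mathbb Z}$ of subspaces, equal to $0$ for $i\ll0$ and to $V$ for $i\gg0$. For an integer $e\ge0$, two sequences of subspaces $A,A'$ are *$e$-close* if $A_i\subseteq A'_{i+e}$ and $A'_i\subseteq A_{i+e}$ for all $i$.

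For flags $A,B$, put $h(i,j)=\dim(A_i\cap B_j)$. Let $P(A,B)$ be the multiset in $\mathbb Z^2$ in which $(i,j)$ has multiplicity

$$m(i,j)=h(i,j)-h(i,j-1)-h(i-1,j)+h(i-1,j-1).$$

The proof below shows that $m\ge0$.

**Lemma 3.** *If $A,A'$ are $e$-close and $B,B'$ are $e$-close, there is a bijection $P(A,B)\to P(A',B')$ that changes each coordinate by at most $e$.*

*Proof.* Fix a row $j$, and let $U_i$ be the image of $A_i\cap B_j$ in $B_j/B_{j-1}$. Then $\dim U_i=h(i,j)-h(i,j-1)$, so

$$m(i,j)=\dim U_i-\dim U_{i-1}. \tag{2}$$

Hence row $j$ of $P(A,B)$ has $\dim(B_j/B_{j-1})$ points, and the $n$-th from the left is in column $\min\{i:\dim U_i\ge n\}$.

Replacing $A$ by $A'$ replaces $U$ by an $e$-close flag in the same space $B_j/B_{j-1}$. So the row keeps its number of points, and its $n$-th point moves by at most $e$. This gives a bijection $P(A,B)\to P(A',B)$ that moves points horizontally by at most $e$.

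The definition of $m$ is symmetric in the two flags. The same argument therefore gives a bijection $P(A',B)\to P(A',B')$ that moves points vertically by at most $e$. Compose the two. ∎

## 4. Proof of Theorem 2

Let $\varepsilon>\|f-f'\|$, let $e\ge1$ be an integer, and put $\delta=\varepsilon/e$. It suffices to construct an $(\varepsilon+\delta)$-matching. A prime denotes the same construction applied to $f'$.

**Step 1: cycles and boundaries.** Let $M$ be an upper bound for $f$ and $f'$, and put $T=M+5\varepsilon$. Let $S$ be $\operatorname{Dgm}f$ with each death time $\infty$ replaced by $T$. The points at height $T$ are more than $2\varepsilon\ge\varepsilon+\delta$ from the diagonal and from all lower points of $S$ and $S'$. An $(\varepsilon+\delta)$-matching of $S$ and $S'$ must match them among themselves, so it is also one of the original diagrams.

Choose a grid $t_i=t_0+i\delta$, $i\in\mathbb Z$, avoiding the countably many coordinates of $S$ and $S'$. Inside the space of singular $k$-cycles of $X$, define:

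- $Z_i$, the cycles of $\{f\le t_i\}$;
- $W_i$, the boundaries of $\{f\le t_i\}$ if $t_i<T$, and all cycles of $X$ if $t_i\ge T$.

Then $W_i\subseteq Z_i$. Since $\|f-f'\|<e\delta$, the sequences $Z,Z'$ are $e$-close, and so are $W,W'$. For $i<j$,

$$\dim Z_i/(Z_i\cap W_j)=q(i,j):=\#\{(b,d)\in S:\ b\le t_i,\ d>t_j\}<\infty. \tag{3}$$

Indeed, this is (1) if $t_j<T$, and both sides vanish otherwise.

**Step 2: finitely many cycles suffice.** The sequences $Z,W,Z',W'$ are eventually constant in both directions. So only finitely many quotients occur in (3) and its primed version. For each, choose cycles representing a basis. Let $V$ be the span of all these cycles, a finite-dimensional space, and put

$$A_i=V\cap Z_i,\quad B_j=V\cap W_j,\qquad A'_i=V\cap Z'_i,\quad B'_j=V\cap W'_j.$$

These are flags in $V$, and they satisfy the hypotheses of Lemma 3. For $i<j$, the map $A_i\to Z_i/(Z_i\cap W_j)$ is onto by the choice of $V$, and its kernel is $A_i\cap B_j$. Therefore

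$$h(i,j)=\dim A_i-q(i,j)\qquad(i<j). \tag{4}$$

**Step 3: the matching.** Each point of $S$ lies in exactly one square $Q_{ij}=[t_{i-1},t_i]\times[t_{j-1},t_j]$. We label each copy of $(i,j)$ in $P(A,B)$ by a point of $Q_{ij}$.

- If $j\ge i+2$, then (4) applies to all four terms of $m(i,j)$ and gives
$$m(i,j)=q(i,j-1)-q(i,j)-q(i-1,j-1)+q(i-1,j)=\#(S\cap Q_{ij}).$$
Use the points of $S\cap Q_{ij}$, with multiplicity, as the labels.
- If $j=i$ or $j=i+1$, label every copy by the diagonal point $(t_i,t_i)\in Q_{ij}$.
- If $j<i$, there is nothing to label: $B_j\subseteq A_{i-1}$, so $m(i,j)=0$ by (2).

Label $P(A',B')$ in the same way. The bijection of Lemma 3 pairs labels at distance at most $(e+1)\delta=\varepsilon+\delta$. Keep the pairs in which neither label is diagonal. They form a partial bijection between $S$ and $S'$.

An unmatched point either was paired with a diagonal label or lies in a square of side $\delta$ that meets the diagonal. In both cases it is within $\varepsilon+\delta$ of the diagonal. So we have an $(\varepsilon+\delta)$-matching. ∎

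## 5. Proof of Theorem 1

A homeomorphism $g$ carries the sublevel sets of $f\circ g$ onto those of $f$, compatibly with inclusions. Hence $r_{f\circ g}=r_f$, and the two diagrams agree. For $F\in\mathcal F$ and $g\in G$, equivariance and Theorem 2 give

$$d_B(\operatorname{Dgm}F\varphi,\operatorname{Dgm}F\psi)=d_B(\operatorname{Dgm}F\varphi,\operatorname{Dgm}F(\psi\circ g))\le\|F\varphi-F(\psi\circ g)\|\le\|\varphi-\psi\circ g\|.$$

Thus $D^{\mathcal E}\le d_G$. Taking $g=\mathrm{id}$ shows that $d_G(\varphi,\psi)\le\|\varphi-\psi\|$.

For the reverse inequality, fix $\psi$ and let $F\varphi$ be the constant function with value $d_G(\varphi,\psi)$. This value is the distance from $\varphi$ to the orbit $\psi\circ G$. Distance to a set is 1-Lipschitz, and $G$ acts by isometries that preserve the orbit and fix the constants. So $F\in\mathcal F$.

By (1), the diagram of a constant $c$ consists of $\dim H_k(X)\ge1$ copies of $(c,\infty)$. Since $F\psi=0$, we get $d_B(\operatorname{Dgm}F\varphi,\operatorname{Dgm}F\psi)=d_G(\varphi,\psi)$. ∎

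## 6. The companion compactness theorem

The remaining main result of [1] follows from the standard Tychonoff proof of the Arzelà–Ascoli theorem. We include it for completeness. Here $\Phi$ is not assumed to contain all constants, which no compact $\Phi$ can do.

**Proposition 4.** *If $\Phi$ is compact, then $\mathcal F$ is compact in the metric $\rho(F,F')=\sup_\varphi\|F\varphi-F'\varphi\|$. Moreover, for each $\varepsilon>0$, every non-empty $\mathcal E\subseteq\mathcal F$ has a finite subset $\mathcal E^*$ with $0\le D^{\mathcal E}-D^{\mathcal E^*}\le\varepsilon$.*

*Proof.* The conditions defining $\mathcal F$ are closed in the compact product $\Phi^\Phi$, so $\mathcal F$ is compact in the product topology. If $N$ is a finite $\eta$-net of $\Phi$, non-expansiveness gives

$$\rho(F,F')\le2\eta+\max_{\varphi\in N}\|F\varphi-F'\varphi\|.$$

So the identity map from the product topology to the $\rho$-topology is continuous, and $(\mathcal F,\rho)$ is compact. Now take a finite $\varepsilon/2$-net $\mathcal E^*\subseteq\mathcal E$, and apply Theorem 2 and the triangle inequality for $d_B$. ∎

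## Appendix: the diagram is well defined

This standard material (see [3, 6]) concerns a single function and is needed to state the theorems. Write $r=r_f$.

**Finite ranks.** Given $s<t$, subdivide $X$ until $f$ varies by less than $t-s$ on each simplex. The closed simplices meeting $\{f\le s\}$ form a finite complex lying between $\{f\le s\}$ and $\{f\le t\}$. Hence $r(s,t)<\infty$.

**Multiplicities.** Work in the space $\mathbb R\times(-\infty,\infty]$ and set $r(s,\infty)=0$. For a *box* $R=[s,s']\times[t,t']$, where $s<s'<t<t'\le\infty$, put

$$\mu(R)=\big(r(s',t)-r(s',t')\big)-\big(r(s,t)-r(s,t')\big).$$

Let $Z(t)$ and $W(t)$ be the cycles and boundaries of $\{f\le t\}$, and let $W(\infty)$ be all cycles. Then $r(s,t)-r(s,t')$ is the dimension of the image of $Z(s)\cap W(t')$ in $W(t')/W(t)$. This is non-decreasing in $s$, so $\mu\ge0$. Also, $\mu$ is additive when a box is cut into a grid. Consequently,

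$$\textstyle\sum_n\mu(R_n)\le\mu(R)\quad\text{for finitely many disjoint boxes }R_n\subseteq R. \tag{5}$$

By definition, the multiplicity of $p$ in $\operatorname{Dgm}f$ is the least value of $\mu$ on a box neighbourhood of $p$. Let $R_p$ be a box neighbourhood attaining it.

By (5), the interior of a box $R$ contains at most $\mu(R)$ diagram points. Every box lies in the interior of another, so each contains finitely many, and the diagram is countable. The function $r$ is locally constant in each finite variable outside $[\min f,\max f]$, so all finite coordinates lie in that interval.

**Formula (1).** Let $R$ be a box with no diagram point on its boundary. We have just seen that $\#(R\cap\operatorname{Dgm}f)\le\mu(R)$.

For the converse, use Lebesgue's covering lemma to cut $R$ into a grid of boxes $C$, each contained in some $R_p$, with the cuts avoiding diagram points. If $p\in C$, then $\mu(C)\le\mu(R_p)\le\#(C\cap\operatorname{Dgm}f)$. If $p\notin C$, apply (5) inside $R_p$ to $C$ and a small box neighbourhood of $p$. Minimality of $\mu(R_p)$ gives $\mu(C)=0$. Summing over $C$ proves that $\mu(R)=\#(R\cap\operatorname{Dgm}f)$.

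Taking $R=[s_0,s]\times[t,\infty]$ with $s_0<\min(s,\min f)$ gives (1). ∎
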